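\documentclass[11pt,a4paper]{amsart}
\title{Nodes and the nef cones of singular Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts, amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
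\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
Let $X$ be a Fano variety of dimension $n\geq 3$ with isolated canonical local complete intersection singularities. We determine which facets of $\Nef(X)$ disappear in a given deformation of $X$. A facet can disappear only if $n$ is odd and the deformation smooths an ordinary double point. In particular, the nef cone is constant if $n$ is even, or if none of the singular points is an ordinary double point. For this class of singularities, this solves Totaro's problem of describing the Fano varieties whose nef cone is constant under deformation. The main step is to show that the correspondence defined by rational curves of anticanonical degree one acts by a scalar on the vanishing cohomology of each singular point.
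\end{abstract}
\maketitle

\section{Introduction and overview of results}
The nef cone of a complex Fano variety $X$ is rational polyhedral, and its faces correspond to the contractions of $X$. If $X$ is the central fiber of a family $\cX\to T$, then $\Nef(X)$ is contained in the nef cone of a nearby fiber $X_t$. The inclusion is strict exactly when some contraction of $X$ deforms to an isomorphism. In that case a facet of $\Nef(X)$ disappears.

Wi\'sniewski~\cite{WisNef, WisRigid} proved that no facet disappears if $X$ is smooth. His method was recently carried over to smooth K\"ahler families by Li--Liu--Rao~\cite{LLR}. For $\QQ$-factorial terminal Fano varieties, de Fernex--Hacon~\cite{dFH} proved that the nef cone is constant in dimension at most three, and in dimension four if $X$ is Gorenstein. Choi--Li--Zhou~\cite{CLZ} allow much worse singularities, but they obtain constancy only after discarding special fibers.

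On the negative side, Totaro~\cite{Totaro} found $\QQ$-factorial terminal Fano varieties whose nef cone jumps. One of them is a fivefold whose only singularity is a node, that is, an ordinary double point. He then posed the problem of describing the largest class of Fano varieties for which the nef cone is constant under deformation, and he expected this class to contain many varieties which are not $\QQ$-factorial or not terminal.

We solve this problem for isolated local complete intersection (lci) singularities. Since a single node can make the nef cone jump, one might expect worse singularities to do so as well. We find that they never do: nodes of odd dimension are the only cause of jumping.

To state the result, let $x$ be an isolated singular point of the $n$-fold $X$, with link $L_x$. For a closed subset $E\subset X$ we have the \emph{local class map}
\[
\loc_x\colon H_{n+1}(E,\QQ)\longrightarrow H_{n+1}(X,X\setminus\{x\};\QQ)\cong H_n(L_x,\QQ).
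\]
If $x$ is a node and $n$ is odd, the target is one-dimensional. We say that $x$ is \emph{smoothed} in $\cX$ if some neighbourhood of $x$ in $\cX$ contains no singular point of $X_t$ for $t\neq0$.

\begin{theorem}[Disappearing facets]\label{thm:main}
Let $X$ be a Fano variety of dimension $n\geq3$ with isolated canonical lci singularities, and let $\cX\to(T,0)$ be a deformation of $X$ over a smooth curve. Let $F$ be a facet of $\Nef(X)$, and let $E$ be the exceptional locus of the corresponding contraction $p$. Then $F$ disappears if and only if both of the following hold.
\begin{enumerate}
\item The dimension $n=2d-1$ is odd, and $E$ has pure dimension $d$.
\item There is a set $S$ of nodes of $X$, each of which is smoothed in $\cX$, such that
\[
(\loc_x)_{x\in S}\colon H_{2d}(E,\QQ)\longrightarrow\bigoplus_{x\in S}H_n(L_x,\QQ)
\]
is an isomorphism.
\end{enumerate}
In this case $p(E)$ is finite, and $E$ is covered by rational curves of anticanonical degree one.
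\end{theorem}

Condition (2) implies that $S\subset E$, and that $S$ has as many points as $E$ has irreducible components. We do not assume that $X$ is $\QQ$-factorial or terminal, nor that $\cX$ or $X_t$ is smooth.

\begin{corollary}\label{cor:main}
Let $X$ be a Fano variety of dimension $n\geq3$ with isolated canonical lci singularities. If $n$ is even, or if no singular point of $X$ is a node, then the nef cone is constant under every small deformation of $X$.
\end{corollary}

Totaro's examples show that the exception for nodes is needed in every odd dimension $n\geq3$, and that neither ``isolated'' nor ``lci'' can be omitted, see Section~\ref{sec:examples}. We do not solve his problem for arbitrary singularities.

If $n=3$, a disappearing facet gives a small contraction of the fourfold $\cX$. For terminal singularities such contractions were studied in detail by Kawamata~\cite{KawSmall}, Kachi~\cite{Kachi} and Takagi~\cite{Takagi}. Our argument uses no classification and is the same in all dimensions.

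\subsection{Nef values and non-isolated singularities}
The proof of Theorem~\ref{thm:main} needs $-K_X$ to be positive only along the contraction. It therefore also extends Wi\'sniewski's theorem on nef values to singular fibers. Recall that if $A$ is ample and $K_X$ is not nef, the nef value $\tau(X,A)$ is the least $\tau$ such that $K_X+\tau A$ is nef.

\begin{theorem}\label{thm:nefvalue}
Let $X$ be a projective variety of dimension $n\geq3$ with isolated canonical lci singularities, such that $K_X$ is not nef. Let $\cX\to(T,0)$ be a deformation of $X$, and let $A$ be a relatively ample line bundle. Suppose that $n$ is even, or that no node of $X$ is smoothed in $\cX$. Then for $t$ near $0$, the divisor $K_{X_t}$ is not nef and $\tau(X_t,A_t)=\tau(X,A_0)$.
\end{theorem}

For non-isolated singularities, the first step of the argument still gives a sharp numerical bound.

\begin{proposition}\label{prop:length}
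Let $X$ be a Fano variety of dimension $n$ with canonical lci singularities, and suppose that $s=\dim\Sing X$ satisfies $0\leq s\leq n-3$. Suppose that a facet of $\Nef(X)$ disappears in some deformation, and that its exceptional locus is not contained in $\Sing X$. Then the dual extremal ray contains a rational curve of anticanonical degree at most $s+1$.
\end{proposition}

\subsection{Proof overview}
Suppose that a facet disappears. Following Wi\'sniewski, we bound $\dim E$ from below by deforming rational curves in $\cX$, and from above by topology. For smooth $X$ these bounds are incompatible. For isolated singularities they leave exactly one case, namely $n=2d-1$ and $\dim E=d$. Moreover, writing $M_x$ for the Milnor fiber of the family at $x$, the connecting map
\[
\partial\colon V=\bigoplus_{x\in\Sing X}H^n(M_x,\QQ)\longrightarrow H^{2d}(E,\QQ)
\]
is surjective.

The difficulty is to identify the singular points which contribute to $\partial$. We cannot simplify them by deforming $X$, because a deformation of a singular point need not extend to $X$. We use instead the correspondence formed by pairs of points on a contracted rational curve of degree one. It induces an endomorphism $Q$ of $V$, which we compute in two ways.

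Globally, the correspondence is a positive combination of the cycles $E_i\times E_i$, where the $E_i$ are the components of $E$. This gives $\ker Q=\ker\partial$. Locally near $(x,x)$, we show that its class is a multiple of the diagonal, so that $Q$ acts on $H^n(M_x,\QQ)$ by a scalar $c_x$. If $c_x\neq0$, we find that $x$ is smoothed and that every vanishing cycle at $x$ comes from the link. The intersection form on the Milnor fiber is then zero, which forces $x$ to be a node.

The scalar action has a well-known counterpart in symplectic topology. By a result of Auroux, Kontsevich and Seidel, the class of a monotone Lagrangian is an eigenvector for quantum multiplication by $c_1$, see~\cite{Auroux, Sheridan}. Our proof does not use Floer theory.

\subsection{Outline}
Section~\ref{sec:background} collects the facts on cones and vanishing cycles that we need.

Section~\ref{sec:vertical} proves the two bounds on $\dim E$.

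In Section~\ref{sec:lines} we show that the evaluation maps on the space of contracted curves of degree one are lci morphisms.

Section~\ref{sec:action} contains the two computations of $Q$.

The results above are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} discusses their sharpness. Appendix~\ref{app:bivariant} recalls the formalism of bivariant classes.

\section{Background}\label{sec:background}
We work over $\CC$. Homology and cohomology have rational coefficients unless stated otherwise. The exceptional locus $\Exc(p)$ of a projective morphism $p$ is the union of the curves it contracts. We use the cone, rationality, base-point-free and vanishing theorems as in~\cite{KM}.

\subsection{Background on cones}
A \emph{deformation} of a projective variety $X$ is a flat projective morphism $\pi\colon\cX\to(T,0)$ to a smooth pointed affine curve, with central fiber $X$. We freely replace $T$ by an \'etale neighbourhood of $0$, and we write $t$ both for a point of $T$ and for a local parameter at $0$.

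Suppose that $X$ has canonical lci singularities. A Gorenstein singularity is canonical if and only if it is rational, and rational singularities deform~\cite{Elkik}. We may therefore assume that $\cX$ and all fibers $X_t$ have canonical lci singularities, and that $\dim\Sing X_t\leq\dim\Sing X$.

Suppose in addition that $X$ is Fano and that $\dim\Sing X\leq n-3$. Then the nearby fibers are Fano, and $H^1(\cO_{X_t})=H^2(\cO_{X_t})=0$. Hence $N^1(X_t,\RR)=H^2(X_t,\RR)$, and we may assume that all line bundles on $X$ extend to $\cX$. We recall in Section~\ref{subsec:vanishing} that $H^2(X)\cong H^2(X_t)$ for $t$ near $0$, so all the nef cones lie in one vector space.

A nef line bundle on $X$ is semiample, and its powers have no higher cohomology. By cohomology and base change, its extension is relatively semiample near $0$. Since $\Nef(X)$ is rational polyhedral, it follows that $\Nef(X)\subset\Nef(X_t)$ for $t$ near $0$.

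Let $F$ be a facet of $\Nef(X)$, and let $H$ be a line bundle in its relative interior. The extension of $H$ defines a contraction $P\colon\cX\to\bar\cX$ over $T$. On $X$ it contracts exactly the curves in the extremal ray dual to $F$. After shrinking $T$, either $H_t$ is ample for all $t\neq0$, or it is ample for no $t$. We take the following terminology, and its description in terms of $P$, from~\cite[Section 2]{Lutz}.

\begin{definition}
The facet $F$ \emph{disappears} if $H_t$ is ample for $t\neq0$, or equivalently if $P$ is an isomorphism over $T\setminus\{0\}$. Otherwise $F$ \emph{persists}.
\end{definition}

If $F$ persists, then the hyperplane it spans supports $\Nef(X_t)$. Thus $\Nef(X)=\Nef(X_t)$ for $t$ near $0$ if and only if no facet disappears.

\subsection{Background on vanishing cycles}\label{subsec:vanishing}
Our references are \cite[Sections 8.6 and 10.3]{KS} and \cite[Chapters 4--6]{Dimca}. For a scheme $W$ of finite type over $T$ and a constructible complex $\cK$ on $W$, set
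\[
\phi\cK=\bigl(R\Gamma_{\{\mathrm{Re}\,t\geq0\}}\cK\bigr)|_{W_0}.
\]
There is a distinguished triangle $\phi\cK\to\cK|_{W_0}\to\psi\cK\to$, where $\psi$ is the nearby cycle functor. Both functors commute with proper direct image. The functors $\phi$ and $\psi[-1]$ preserve perversity, and $\phi$ commutes with Verdier duality. If $\cK$ is supported on $W_0$, then $\phi\cK=\cK$.

Let $\cX$ be a deformation of an lci variety $X$ of dimension $n$, and put $\Phi=\phi\QQ_\cX$. We obtain a triangle
\begin{equation}\label{eq:triangle}
\Phi\longrightarrow\QQ_X\longrightarrow\psi\QQ_\cX\longrightarrow.
\end{equation}
Since $\cX$ is lci, $\QQ_\cX[n+1]$ is perverse. Hence $\Phi[n+1]$ is a perverse sheaf supported on $\Sing X$. If $\dim\Sing X=s$, the cohomology sheaves of $\Phi$ therefore lie in degrees at least $n+1-s$. For $s\leq n-3$ this gives $H^2(X)\cong H^2(X_t)$.

Suppose now that the singularities of $X$ are isolated. For $x\in\Sing X$, let $M_x$ be the intersection of $X_t$ with a small closed ball around $x$, where $0<|t|\ll1$. Its boundary is identified with $L_x$, and $M_x$ is smooth if and only if $x$ is smoothed. The complex $\Phi$ is a skyscraper sheaf placed in degree $n+1$, and we write
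\[
V:=H^{n+1}(X,\Phi)=\bigoplus_{x\in\Sing X}V_x,\qquad V_x=H^n(M_x).
\]
The triangle \eqref{eq:triangle} gives the usual specialization sequence
\begin{equation}\label{eq:specialization}
H_{n+1}(X_t)\longrightarrow H_{n+1}(X)\longrightarrow\bigoplus_x H_n(M_x).
\end{equation}
Up to sign, the $x$-component of the second map is the composite
\begin{equation}\label{eq:link}
H_{n+1}(X)\xrightarrow{\ \loc_x\ }H_n(L_x)\longrightarrow H_n(M_x).
\end{equation}
If $x$ is a smoothed node and $n$ is odd, then $M_x$ is the cotangent disc bundle of the $n$-sphere, and $H_n(L_x)\to H_n(M_x)$ is an isomorphism of one-dimensional spaces. We will need the following standard converse.

\begin{lemma}\label{lem:node}
Suppose that $x\in\Sing X$ is smoothed, and that $H_n(L_x)\to H_n(M_x)$ is surjective. Then $x$ is a node.
\end{lemma}
\begin{proof}
Classes coming from the boundary lie in the radical of the intersection form, so the intersection form on $H_n(M_x)$ is zero. An isolated lci singularity has a unique Milnor fiber, and this contains the Milnor fiber of every singularity to which it deforms~\cite{Looijenga}. The Milnor fiber of an $A_2$ singularity contains two cycles with intersection number $\pm1$. It is therefore enough to show that a singular point which is not a node deforms, in one or two steps, to an $A_2$ singularity.

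Write $(X,x)=\{g_1=\dots=g_c=0\}\subset(\CC^{n+c},0)$, where every $g_i$ has multiplicity at least two. Let $q$ be the quadratic part of $g_1$.

If $c=1$, then $q$ is degenerate, so we can choose coordinates $y_0,\dots,y_n$ such that $q$ does not involve $y_0$. For small $\sigma\neq0$, the function $g_1+\sigma(y_0^3+y_1^2+\dots+y_n^2)$ has an $A_2$ singularity at the origin.

If $c\geq2$, choose $w\neq0$ with $q(w)=0$, and a subspace $W$ of dimension $n+1$ with $w\in W\subset w^\perp$. Let $\ell_2,\dots,\ell_c$ be linear equations for $W$. For small $\sigma\neq0$, the equations $g_i+\sigma\ell_i=0$ with $i\geq2$ define a smooth germ with tangent space $W$. On this germ, $g_1$ defines an isolated hypersurface singularity with degenerate quadratic part $q|_W$, and the first case applies.
\end{proof}

\section{Contractions supported on the central fiber}\label{sec:vertical}
Throughout this section, $X$ is a projective variety of dimension $n\geq3$ with canonical lci singularities, and $\cX\to(T,0)$ is a deformation of $X$. We do not assume that $X$ is Fano.

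\begin{definition}
A \emph{vertical contraction} is a projective birational morphism $P\colon\cX\to\bar\cX$ over $T$ such that $-K_\cX$ is $P$-ample, $P$ is an isomorphism over $T\setminus\{0\}$, and $E:=\Exc(P)$ is nonempty. We denote by $p\colon X\to\bar X$ the induced morphism of central fibers.
\end{definition}

A disappearing facet gives a vertical contraction. The lower bound on $\dim E$ is the inequality of Ionescu and Wi\'sniewski~\cite{Ionescu, WisContr}. Its proof applies to lci varieties, as we now recall.

\begin{lemma}\label{lem:IW}
Let $W$ be a quasi-projective variety with canonical lci singularities, and let $g\colon W\to\bar W$ be a projective morphism such that $-K_W$ is $g$-ample. Let $Z$ be an irreducible component of $\Exc(g)$ which is not contained in $\Sing W$, and put $k=\dim Z-\dim g(Z)$. Then a general point of $Z$ lies on a contracted rational curve $\Gamma$ with
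\[
\dim Z+k\geq\dim W-K_W\cdot\Gamma-1.
\]
\end{lemma}
\begin{proof}
By \cite[Theorem 1]{KawLength}, $Z$ is covered by contracted rational curves. Let $y\in Z$ be general. Then $y$ is a smooth point of $W$, it lies on no other component of $\Exc(g)$, and $Z\cap g^{-1}(g(y))$ has dimension $k$. Choose a contracted rational curve $\Gamma$ through $y$ of least anticanonical degree, and a normalization $f\colon\PP^1\to\Gamma$ with $f(0)=y$.

Since $W$ is lci and $\Gamma$ meets its smooth locus, \cite[Theorem II.1.3]{Kollar} gives a component $\cH$ of $\Hom(\PP^1,W)$ through $[f]$ with
\[
\dim\cH\geq\dim W-K_W\cdot\Gamma.
\]
All curves in $\cH$ are contracted. They lie in $Z$, because they sweep out an irreducible subset of $\Exc(g)$ containing $y$. Hence the locus $\cH_y$ of maps sending $0$ to $y$ has dimension at least $\dim\cH-\dim Z$.

Evaluation at $\infty$ maps $\cH_y$ to $Z\cap g^{-1}(g(y))$, and a general member of each component of $\cH_y$ does not send $\infty$ to $y$. By bend-and-break and the minimality of $\Gamma$, the fibers over points other than $y$ have dimension at most one. Thus $\dim\cH_y\leq k+1$, and the inequality follows.
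\end{proof}

\begin{proposition}\label{prop:bounds}
Let $P$ be a vertical contraction, and let $s\geq0$ be an integer with $\dim\Sing X\leq s$. Let $Z$ be a component of $E$ which is not contained in $\Sing X$, and let $k$ and $\Gamma$ be given by Lemma~\ref{lem:IW} applied to $P$. Then
\[
n-K_X\cdot\Gamma\ \leq\ \dim Z+k\ \leq\ n+s+1.
\]
Moreover, $p(Z)\subset p(\Sing X)$.
\end{proposition}
\begin{proof}
The first inequality is Lemma~\ref{lem:IW}, since $\dim\cX=n+1$. For the second, push \eqref{eq:triangle} forward to obtain
\begin{equation}\label{eq:pushed}
Rp_*\Phi\longrightarrow Rp_*\QQ_X\longrightarrow\Psi\longrightarrow,\qquad\text{where }\Psi=\psi RP_*\QQ_\cX.
\end{equation}
Nearby cycles depend only on the restriction to $t\neq0$, where $P$ is an isomorphism. Therefore $\Psi[n]$ is perverse.

The restriction of $p$ to $\Sing X$ has fibers of dimension at most $s$, so $Rp_*\Phi[n+1]$ lies in perverse degrees at most $s$. Hence $Rp_*\QQ_X[n]$ lies in perverse degrees at most $s+1$. The sheaf $R^{2k}p_*\QQ_X$ is nonzero at every point of $p(Z)$, because the fibers there are projective of dimension at least $k$. It follows that
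\[
2k+\dim p(Z)\leq n+s+1,
\]
which is the second inequality.

Outside $p(\Sing X)$ we have $Rp_*\QQ_X\cong\Psi$. If $p(Z)\not\subset p(\Sing X)$, the same argument gives $\dim Z+k\leq n$, which contradicts the first inequality.
\end{proof}

\begin{corollary}\label{cor:isolated}
Suppose that $X$ has isolated singularities, and let $P$ be a vertical contraction.
\begin{enumerate}
\item The dimension $n=2d-1$ is odd, $E$ has pure dimension $d$, and $p(E)$ is finite.
\item A general point of each component of $E$ lies on a contracted rational curve of anticanonical degree one.
\item The composite $\partial\colon V\to H^{2d}(X)\to H^{2d}(E)$ is surjective.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition~\ref{prop:bounds} applies to every component $Z$ of $E$, with $s=0$. It shows that $p(Z)$ is a point, so $k=\dim Z$. The inequalities then force $-K_X\cdot\Gamma=1$ and $2\dim Z=n+1$. This proves (1) and (2).

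Since $\Psi[n]$ is perverse, the stalks of $\Psi$ vanish in degree $n+1$. Taking stalks of \eqref{eq:pushed} at the finitely many points of $p(E)$ gives (3).
\end{proof}

\section{The space of lines}\label{sec:lines}
In this section and the next, $X$ has isolated singularities and $P$ is a vertical contraction, so that $n=2d-1$. We write $E_1,\dots,E_r$ for the components of $E$. We fix an embedding $\cX\subset\PP^N\times T$. It is a regular embedding, and we denote its normal bundle by $\cN$.

\begin{definition}
A \emph{line} is a morphism $f\colon\PP^1\to\cX$ which is contracted by $P$ and satisfies $\deg f^*(-K_\cX)=1$.
\end{definition}

A line is birational onto its image, but we do not assume that it is an embedding. Lines form an open and closed subscheme $\cH\subset\Hom(\PP^1,\cX)$. It lies over $0\in T$ as a set, but possibly not as a scheme.

Since $-K_\cX$ is ample on $E$, a contracted stable map of genus zero and anticanonical degree one, without marked points, has domain $\PP^1$ and no automorphisms. Hence $M=\cH/\mathrm{PGL}_2$ is a projective scheme with a universal $\PP^1$-bundle $U\to M$, see~\cite{FP}. We set
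\[
C=U\times_MU,\qquad Y=\cX\times_T\cX,\qquad \ev=(\ev_1,\ev_2)\colon C\longrightarrow Y.
\]
The locus $D\subset C$ where the two marked points coincide is a Cartier divisor.

By bend-and-break, only finitely many points of $M$ parametrize lines through two given distinct points. So $\ev$ is generically finite on each component of $C$, and it maps that component into $E_i\times E_i$ for some $i$. In particular,
\begin{equation}\label{eq:upper}
\dim C\leq 2d=n+1,\qquad\dim\cH\leq n+2.
\end{equation}

We need to evaluate lines at two points which are allowed to collide. Let $z$ be the coordinate on $\PP^1$. For $\epsilon\in\AAA^1$, let $Z_\epsilon\subset\PP^1$ be the subscheme $z(z-\epsilon)=0$. Let $\cD$ be the scheme of triples $(\epsilon,t,h)$, where $h\colon Z_\epsilon\to X_t$ is a morphism. Over $\epsilon\neq0$, it is isomorphic to $\GG_m\times Y$.

We will use the following local equations for $\cD$. Put $c=N-n$. Let $\cU\subset\cX$ be an open set which is cut out by $c$ polynomials $G=(G_1,\dots,G_c)$ in a Zariski open subset $\Omega\subset\AAA^N\times T$. Choose a $c\times N$ matrix $J$ of polynomials with
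\[
G(y+w,t)-G(y,t)=J(y,w,t)\,w.
\]
Then $J(y,0,t)$ is the Jacobian matrix of $G$ in the variables $y$. A morphism $Z_\epsilon\to\AAA^N$ has the form $z\mapsto y+zv$. Hence the open subset $\cD_\cU\subset\cD$ of morphisms to $\cU$ is
\begin{equation}\label{eq:D}
\cD_\cU=\{(y,t,\epsilon,v)\ \mid\ (y,t)\in\cU,\ \ (y+\epsilon v,t)\in\Omega,\ \ J(y,\epsilon v,t)\,v=0\}.
\end{equation}

\begin{lemma}\label{lem:D}
The scheme $\cD$ is lci of pure dimension $2n+2$.
\end{lemma}
\begin{proof}
This is clear over $\epsilon\neq0$. The fiber of $\cD$ over $(0,t)\in\AAA^1\times T$ is the first jet scheme of $X_t$. The jet schemes of an lci variety with canonical singularities are irreducible~\cite{Mustata}, so this fiber has dimension $2n$. Thus $\dim\cD\leq2n+2$. By \eqref{eq:D}, $\cD$ is locally cut out by $c$ equations in an lci variety of dimension $n+N+2=2n+2+c$. The lemma follows.
\end{proof}

\begin{proposition}[Evaluation maps are lci]\label{prop:lci}
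The scheme $\cH$ has pure dimension $n+2$, and the morphisms
\[
\cH\to\cX,\quad f\mapsto f(0),\qquad\qquad\cH\times\AAA^1\to\cD,\quad(f,\epsilon)\mapsto f|_{Z_\epsilon}
\]
are lci. Consequently $C$ has pure dimension $2d$, and the morphisms $\ev_2\colon C\to\cX$ and $\ev\colon C\setminus D\to Y$ are lci.
\end{proposition}
\begin{proof}
We treat the morphism to $\cD$ first. Fix a point $(f,\epsilon)$ of $\cH\times\AAA^1$. The bundle $f^*T_{\PP^N}$ is ample. The map $f^*T_{\PP^N}\to f^*\cN$ is generically surjective, because $X$ has isolated singularities. Therefore
\begin{equation}\label{eq:H1}
H^1\bigl(\PP^1,f^*T_{\PP^N}(-2)\bigr)=H^1\bigl(\PP^1,f^*\cN(-2)\bigr)=0,
\end{equation}
where the twist is by $\cO_{\PP^1}(-2)$.

Let $\cH'$ be the scheme of triples $(\epsilon,t,g)$, where $g\colon\PP^1\to\PP^N$ is nonconstant and $g|_{Z_\epsilon}$ factors through $X_t$. By \eqref{eq:H1}, the restriction map $\cH'\to\cD$ is smooth at our point, of relative dimension $\chi(f^*T_{\PP^N}(-2))$. The scheme $\cH\times\AAA^1$ is closed in $\cH'$. Let $(R,\mathfrak m)$ be the local ring of $\cH'$ at our point, and let $I\subset R$ be the ideal of $\cH\times\AAA^1$.

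We bound the number of generators of $I$. Pull back local equations of $\cX$ by the universal map over $R/\mathfrak mI$. They take values in $\cO_{\PP^1}\otimes I/\mathfrak mI$ and vanish on $Z_\epsilon$. Hence they define an element
\[
\sigma\in H^0\bigl(\PP^1,f^*\cN(-Z_\epsilon)\bigr)\otimes I/\mathfrak mI.
\]
Let $I'\subset I$ be generated by $\mathfrak mI$ and the coefficients of $\sigma$. Over $R/I'$ the universal map factors through $\cX$, so $I'=I$. By Nakayama's lemma and \eqref{eq:H1}, $I$ is generated by $\chi(f^*\cN(-2))$ elements.

By adjunction, $\deg f^*T_{\PP^N}-\deg f^*\cN=1$. Riemann--Roch and Lemma~\ref{lem:D} now give
\[
\dim R-\chi(f^*\cN(-2))=(2n+2)+(1-n)=n+3.
\]
On the other hand, $\dim R/I\leq n+3$ by \eqref{eq:upper}. So equality holds. The ring $R$ is Cohen--Macaulay, and therefore $I$ is generated by a regular sequence. This shows that $\cH\times\AAA^1\to\cD$ is lci and that $\cH$ has pure dimension $n+2$.

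For $\cH\to\cX$, use the point $0$ in place of $Z_\epsilon$. The corresponding count is $(n+1)+1=n+2$, and the argument is unchanged.

The last assertion follows because the lci property is local for the smooth topology on the source, and because $\cH\to U$, $C\to U$ and $\cH\times\GG_m\to C\setminus D$ are smooth and surjective.
\end{proof}

By Corollary~\ref{cor:isolated}(2), every $E_i$ is the locus of some component of $M$. The fundamental class of $C$ therefore satisfies
\begin{equation}\label{eq:cycle}
\ev_*[C]=\sum_{i=1}^r m_i\,[E_i\times E_i]\in H_{4d}(E\times E),\qquad m_i>0.
\end{equation}

\section{The action of lines on vanishing cycles}\label{sec:action}
We use the notation of Appendix~\ref{app:bivariant}. By Proposition~\ref{prop:lci}, the morphism $\ev_2$ is lci of relative dimension zero, so it has an orientation class $[\ev_2]\in H^0(\ev_2)$. We define
\[
u=\ev_*[\ev_2]\in H^0(\pr_2\colon Y\to\cX),
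\]
and we let $Q=Q_u$ be the induced endomorphism of $V$. We first compute $Q$ globally.

\begin{proposition}\label{prop:kernel}
We have $\ker Q=\ker\partial$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:correspondence}(3), $Q$ is the composite
\[
V\xrightarrow{\ \partial\ }H^{2d}(E)\xrightarrow{\ \ev_1^*\ }H^{2d}(C)\longrightarrow V,
\]
where the last map is induced by $[\ev_2]\colon R\ev_{2*}\QQ_C\to\QQ_\cX$. Hence $\ker\partial\subset\ker Q$.

For the converse, write $\DD_W$ for the dualizing complex of $W$. The fundamental class of $\cX$ is a morphism $\QQ_\cX\to\DD_\cX[-4d]$. Since $\phi$ commutes with duality, it induces a map
\[
\theta\colon V\longrightarrow H^{-2d}(X,\phi\DD_\cX)\cong V^\vee.
\]
We have $[\ev_2]\cdot[\cX]=[C]$. This means that the composite $R\ev_{2*}\QQ_C\to\QQ_\cX\to\DD_\cX[-4d]$ equals
\[
R\ev_{2*}\QQ_C\xrightarrow{\ \cap[C]\ }R\ev_{2*}\DD_C[-4d]\longrightarrow\DD_E[-4d]\longrightarrow\DD_\cX[-4d].
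\]
The last arrow is dual to $\QQ_\cX\to\QQ_E$. After applying $\phi$, it therefore induces the transpose $\partial^\vee\colon H_{2d}(E)\to V^\vee$. Using \eqref{eq:cycle}, we find for $\alpha\in V$ that
\[
\theta(Q\alpha)=\partial^\vee\Bigl(\sum_i m_i\,\langle\partial\alpha,[E_i]\rangle\,[E_i]\Bigr).
\]
By Corollary~\ref{cor:isolated}(3), $\partial^\vee$ is injective. The classes $[E_i]$ form a basis of $H_{2d}(E)$, and all $m_i$ are nonzero. So $Q\alpha=0$ implies $\partial\alpha=0$.
\end{proof}

We now compute $Q$ locally. Let $\delta\in H^0(\pr_2)$ be the class of the diagonal.

\begin{proposition}[Local form of the correspondence]\label{prop:local}
Let $x$ and $x'$ be singular points of $X$.
\begin{enumerate}
\item If $x\neq x'$, then the germ of $u$ at $(x,x')$ is zero.
\item There is a number $c_x\in\QQ$ such that $u$ and $c_x\delta$ have the same germ at $(x,x)$, and such that $c_x=0$ if $x$ is not smoothed.
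\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y'\subset Y$ be the complement of the diagonal. Over $Y'$, the morphism $\ev$ is proper and lci of relative dimension $-n$, by Proposition~\ref{prop:lci}. Hence $u|_{Y'}=\gamma'\cdot[\pr_2]$, where $\gamma'=\ev_*[\ev]\in H^{2n}(Y')$. An ordinary cohomology class of positive degree vanishes near any given point. This proves (1).

For (2) we argue in the same way, with $Y'$ replaced by a space built from $\cD$. Choose $\cU\ni x$ as in \eqref{eq:D}, and put $Y_\cU=\cU\times_T\cU$ and $C_\cU=\ev^{-1}(Y_\cU)$.

\smallskip\noindent\emph{Step 1: We factor $\ev$ through an lci morphism.}
Write $\cO_C(D)$ as a difference of very ample line bundles. This gives a morphism
\[
\kappa\colon C\longrightarrow B=\PP^a\times\PP^b\qquad\text{with}\qquad\kappa^*\Lambda\cong\cO_C(D),\quad\Lambda=\cO(1,-1).
\]
Increasing $a$, we may assume that $m:=\dim B\geq2c$. Put $\lambda=c_1(\Lambda)$.

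Let $\cW$ be the total space of the bundle $\Lambda\oplus(\Lambda^{-1})^{\oplus N}$ over $\cU\times B$, with fiber coordinates $\epsilon\in\Lambda$ and $v\in(\Lambda^{-1})^{\oplus N}$. The product $\epsilon v$ is a function with values in $\AAA^N$. So the conditions in \eqref{eq:D} define a locally closed subscheme $\cB\subset\cW$. Inside an open subset of $\cW$, it is the zero scheme of the section $Jv$ of $(\Lambda^{-1})^{\oplus c}$.

The projection $\cB\to B$ is a locally trivial bundle with fiber $\cD_\cU$. By Lemma~\ref{lem:D}, the section $Jv$ is regular. Hence the projection $q\colon\cB\to\cU$ is lci of relative dimension
\[
j:=m+n+1.
\]
It factors as $q=\pr_2\circ\rho$, where
\[
\rho\colon\cB\longrightarrow Y_\cU,\qquad(y,t,\epsilon,v)\longmapsto\bigl((y+\epsilon v,t),(y,t)\bigr).
\]

On $C_\cU$, write $\ev_i=(y_i,t)$, and let $\epsilon$ be the canonical section of $\cO(D)$. The difference $y_1-y_2$ vanishes on $D$, so $y_1-y_2=\epsilon v$ for a unique section $v$ of $\cO(-D)^{\oplus N}$. Since $G(y_1,t)=G(y_2,t)=0$ and $\epsilon$ is a nonzerodivisor, we have $J(y_2,\epsilon v,t)\,v=0$. Together with $\kappa$, these data define a morphism
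\[
\beta\colon C_\cU\longrightarrow\cB\qquad\text{with}\qquad\rho\circ\beta=\ev.
\]
It is proper because $\ev$ is proper.

We claim that $\beta$ is lci. Let $\Lambda^\times\to B$ be the $\GG_m$-torsor of $\Lambda$, and let $\hat C\to C$ be its pullback. The base change of $\beta$ along the smooth surjection $\cD_\cU\times\Lambda^\times\to\cB$ is a morphism $\hat C_\cU\to\cD_\cU\times\Lambda^\times$. Since $\Lambda^\times$ is smooth, it suffices to show that $\hat C_\cU\to\cD_\cU$ is lci.

Consider the morphism $\cH\times\AAA^1\to C$ which marks the points $\epsilon$ and $0$ on the line $f$. It pulls $D$ back to the divisor $\epsilon=0$, and so it lifts to $\hat C$. This lift is smooth and surjective. Indeed, by recording the point $\infty$, we identify $\cH\times\AAA^1$ with the complement of the two marked sections in $U\times_M\hat C$. Over $\hat C_\cU$, the composite of the lift with $\hat C_\cU\to\cD_\cU$ is $(f,\epsilon)\mapsto f|_{Z_\epsilon}$. This is lci by Proposition~\ref{prop:lci}, which proves the claim.

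\smallskip\noindent\emph{Step 2: We express $u$ through a cohomology class on $\cB$.}
The morphism $\beta$ has relative dimension $-j$, so $\gamma=\beta_*[\beta]$ is an ordinary cohomology class of degree $2j$ on $\cB$. It has support in $\beta(C_\cU)$, which is proper over $Y_\cU$. We may thus regard it as an element
\[
\gamma\in H^{2j}(Y_\cU,R\rho_!\QQ_\cB).
\]
By adjunction, the orientation $[q]$ is a morphism
\begin{equation}\label{eq:orientation}
R\rho_!\QQ_\cB[2j]\longrightarrow\pr_2^!\QQ_\cU.
\end{equation}
Since $[\ev_2]=[\beta]\cdot[q]$, this morphism sends $\gamma$ to $u|_{Y_\cU}$.

\smallskip\noindent\emph{Step 3: We determine the germ of $\gamma$.}
Let $\tau$ be the Thom class of the vector bundle $\cW$. It has degree $2N+2$ and is supported on the zero section $\cU\times B$. The zero section lies in $\cB$, and $\rho$ maps it properly onto the diagonal of $Y_\cU$. For $\eta\in H^{2(m-c)}(B)$, we therefore get a class
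\[
\tau\eta\in H^{2j}(Y_\cU,R\rho_!\QQ_\cB).
\]
We claim that for a suitable $\eta$, the classes $\gamma$ and $\tau\eta$ have the same germ at $(x,x)$.

By base change, the stalk of $R^{2j}\rho_!\QQ_\cB$ at $(x,x)$ is $H^{2j}_c(\cB_x)$, where $\cB_x=\rho^{-1}(x,x)$. This fiber is defined by $\epsilon v=0$ and $v\in T_xX\otimes\Lambda^{-1}$, where $T_xX$ is the Zariski tangent space. Put $e=\dim T_xX$. The locus $\epsilon=0$ in $\cB_x$ is the total space $\cB'_x$ of the rank $e$ bundle $T_xX\otimes\Lambda^{-1}$ on $B$. Its complement is $\Lambda^\times$, which has complex dimension $m+1<j$. Restriction and the Thom isomorphism therefore give
\[
H^{2j}_c(\cB_x)\cong H^{2j}_c(\cB'_x)\cong H^{2(j-e)}(B).
\]
Under this identification, $\tau\eta$ corresponds to $\lambda(-\lambda)^{N-e}\eta$.

The ring $H^*(B)$ has a graded automorphism taking $\lambda$ to an ample class. By the hard Lefschetz theorem, multiplication by $\lambda$ maps $H^i(B)$ onto $H^{i+2}(B)$ for $i\geq m$. Since $2(m-c)\geq m$, every element of $H^{2(j-e)}(B)$ has the form $\lambda(-\lambda)^{N-e}\eta$. This proves the claim. We fix such an $\eta$.

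\smallskip\noindent\emph{Step 4: We determine the germ of $u$.}
The orientation $[q]$ is the product of the localized Euler class of the section $Jv$ and the orientation of the smooth morphism $\cW\to\cU$. Multiplication by $\tau$ restricts to the zero section. There the localized Euler class becomes the ordinary Euler class $(-\lambda)^c$. Hence $\tau\eta\cdot[q]$ is the class
\[
(-\lambda)^c\,\eta\cdot[\cU\times B\to\cU]
\]
on the zero section. Pushing forward to the diagonal of $Y_\cU$, we see that \eqref{eq:orientation} sends $\tau\eta$ to $c_x\delta$, where
\[
c_x:=\int_B(-\lambda)^c\,\eta.
\]
By Steps 2 and 3, the classes $u$ and $c_x\delta$ have the same germ at $(x,x)$.

\smallskip\noindent\emph{Step 5: If $x$ is not smoothed, then $c_x=0$.}
By Step 3, $\gamma$ and $\tau\eta$ agree over a neighbourhood of $(x,x)$. If $x$ is not smoothed, this neighbourhood contains a point $(x_t,x_t)$, where $t\neq0$ and $x_t\in\Sing X_t$. Choose a subspace $W\subset T_{x_t}X_t$ of dimension $n+1$. The total space of $W\otimes\Lambda^{-1}$ has dimension $j$ and is closed in $\rho^{-1}(x_t,x_t)$.

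The integral of $\gamma$ over this total space is zero, because $C$ lies over $0\in T$ as a set. The integral of $\tau\eta$ is
\[
\int_B\lambda(-\lambda)^{N-n-1}\eta=-c_x.
\]
Therefore $c_x=0$.
\end{proof}

\section{Disappearing facets}\label{sec:proofs}
We now compare the two computations of $Q$.

\begin{theorem}\label{thm:vertical}
Let $X$ be a projective variety of dimension $n\geq3$ with isolated canonical lci singularities. Let $P$ be a vertical contraction of a deformation $\cX$ of $X$, with exceptional locus $E$. Then conditions (1) and (2) of Theorem~\ref{thm:main} hold. Moreover, $P(E)$ is finite and $E$ is covered by lines.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:isolated} and the properness of $M$ give everything except condition (2).

By Proposition~\ref{prop:local} and Lemma~\ref{lem:correspondence}, the operator $Q$ preserves each summand $V_x$ and acts on it as multiplication by $c_x$. Set
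\[
S=\{x\in\Sing X\mid c_x\neq0\}.
\]
Every point of $S$ is smoothed. Proposition~\ref{prop:kernel} gives
\[
\ker\partial=\ker Q=\bigoplus_{x\notin S}V_x.
\]
Since $\partial$ is surjective, it maps $\bigoplus_{x\in S}V_x$ isomorphically onto $H^{2d}(E)$. Take the transpose and use \eqref{eq:link}. We find that the composite
\[
H_{2d}(E)\xrightarrow{\ (\loc_x)\ }\bigoplus_{x\in S}H_n(L_x)\longrightarrow\bigoplus_{x\in S}H_n(M_x)
\]
is an isomorphism.

In particular, $H_n(L_x)\to H_n(M_x)$ is surjective for every $x\in S$. By Lemma~\ref{lem:node}, every point of $S$ is a node. The second arrow is then an isomorphism, and hence so is the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $P\colon\cX\to\bar\cX$ be the contraction associated to $F$. If $F$ disappears, then $P$ is vertical, and Theorem~\ref{thm:vertical} applies.

Conversely, assume (1) and (2), and suppose that $F$ persists. The closed set $\Exc(P)$ has central fiber $E$ and dominates $T$. So for general $t$, the locus $\Exc(P_t)$ is nonempty of dimension at most $d$. Apply Lemma~\ref{lem:IW} to $P_t$ and a component $Z$ of this locus. We get $2\dim Z\geq n=2d-1$, and hence $\dim Z=d$.

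Thus $\Exc(P)$ has a component $\cZ$ of dimension $d+1$ which dominates $T$. Its central fiber is a nonzero effective $d$-cycle on $E$, so $[\cZ_0]\neq0$ in $H_{2d}(E)$. The image of $[\cZ_0]$ in $H_{2d}(X)$ is the specialization of $[\cZ_t]$. By \eqref{eq:specialization}, it maps to zero in every $H_n(M_x)$. For $x\in S$, the map $H_n(L_x)\to H_n(M_x)$ is injective, so $\loc_x[\cZ_0]=0$. This contradicts (2), and proves the theorem.

Under the hypotheses of the corollary, condition (1) or (2) fails for every facet. So no facet disappears.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nefvalue}]
The number $\tau=\tau(X,A_0)$ is rational and positive. For $k$ sufficiently divisible, the line bundle $H=k(K_\cX+\tau A)$ is base-point free on $X$. It has no higher cohomology on $X$, because $H|_X-K_X$ is ample. After shrinking $T$, it therefore defines a contraction $P\colon\cX\to\bar\cX$ over $T$. This morphism contracts a curve in $X$, and $-K_\cX$ is $P$-ample.

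Suppose that $H_t$ is ample for some $t$. After shrinking $T$ again, it is ample for all $t\neq0$, so $P$ is vertical. By Theorem~\ref{thm:vertical}, $n$ is odd and some node of $X$ is smoothed, contrary to assumption. Hence $K_{X_t}+\tau A_t$ is nef but not ample for all $t$ near $0$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
Apply Proposition~\ref{prop:bounds} to a component of the exceptional locus which is not contained in $\Sing X$. It gives a contracted rational curve $\Gamma$ with $-K_X\cdot\Gamma\leq s+1$.
\end{proof}

\section{Totaro's examples}\label{sec:examples}
For integers $a>b\geq1$, Totaro~\cite{Totaro} constructs a degeneration of $\PP^a\times\PP^b$ to a Gorenstein terminal Fano variety $X_{a,b}$ in which a facet of the nef cone disappears. The exceptional locus is $E=\PP^a$. Near $E$, the family $\cX$ is the total space of $\cO_{\PP^a}(-1)^{\oplus(b+1)}$, with
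\[
t=x_0\xi_0+\dots+x_b\xi_b.
\]
Here $x_0,\dots,x_a$ are homogeneous coordinates on $\PP^a$, and the $\xi_i$ are fiber coordinates. The singular locus of $X_{a,b}$ is the linear subspace $x_0=\dots=x_b=0$ of $E$, which has dimension $s=a-b-1$. A straight line in $E$ has anticanonical degree $a-b=s+1$.

\begin{itemize}
\item For $(a,b)=(d,d-1)$, the variety has dimension $2d-1$ and exactly one singular point, which is a node. So the situation of Theorem~\ref{thm:main} occurs in every odd dimension $n\geq3$.
\item Equality holds in Proposition~\ref{prop:length} for every $X_{a,b}$. So that bound is sharp for all $s$.
\item The variety $X_{4,2}$ is an lci sixfold which is singular along a curve. So Corollary~\ref{cor:main} fails for non-isolated singularities.
\end{itemize}

Totaro also constructs a terminal Fano fourfold whose nef cone jumps, and whose only singular point is the quotient of a node by $\pm1$. So Corollary~\ref{cor:main} fails for isolated singularities which are not lci.

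\appendix
\section{Background on bivariant classes}\label{app:bivariant}
We recall the facts used in Section~\ref{sec:action}, following Fulton--MacPherson~\cite{FM}. For a morphism $f\colon W\to W'$ of quasi-projective complex schemes, set
\[
H^k(f)=H^k(W,f^!\QQ_{W'})=\Hom(Rf_!\QQ_W,\QQ_{W'}[k]).
\]
If $f$ is the identity, this is ordinary cohomology. If $W'$ is a point, it is Borel--Moore homology. There are products $H^k(f)\otimes H^l(g)\to H^{k+l}(g\circ f)$. For proper $f$ there are pushforward maps $f_*\colon H^k(g\circ f)\to H^k(g)$, which are compatible with products. The \emph{germ} of a class at $w\in W$ is its image in the stalk at $w$ of the $k$-th cohomology sheaf of $f^!\QQ_{W'}$, for the classical topology.

An lci morphism $f$ of relative dimension $r$ has a canonical orientation $[f]\in H^{-2r}(f)$, see \cite[Chapter IV]{BFM}, \cite{FM} and \cite[Section 19.2]{Fulton}. Orientations have the following properties.
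\begin{itemize}
\item They are multiplicative: $[g\circ f]=[f]\cdot[g]$.
\item If $W'$ is a point, then $[f]$ is the fundamental class of the scheme $W$, counted with multiplicities.
\item If $f$ is the inclusion of the zero scheme of a regular section of a vector bundle, then $[f]$ is the localized Euler class of that section.
\end{itemize}

Now let $\cX\to T$ be a deformation of an lci variety $X$ with isolated singularities, and keep the notation $\Phi$, $V$ and $Y=\cX\times_T\cX$. A class $u\in H^0(\pr_2\colon Y\to\cX)$ is a morphism $R\pr_{2*}\QQ_Y\to\QQ_\cX$. It defines an endomorphism
\[
Q_u\colon V\xrightarrow{\ \pr_1^*\ }H^{n+1}(X\times X,\phi\QQ_Y)=H^{n+1}(X,\phi R\pr_{2*}\QQ_Y)\xrightarrow{\ u\ }V.
\]
The class $\delta\in H^0(\pr_2)$ is the pushforward of $1\in H^0(\cX)$ along the diagonal.

\begin{lemma}\label{lem:correspondence}
The linear map $u\mapsto Q_u$ has the following properties.
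\begin{enumerate}
\item $Q_\delta$ is the identity.
\item The component $V_x\to V_{x'}$ of $Q_u$ depends only on the germ of $u$ at $(x,x')$.
\item Let $E\subset X$ be closed, and let $(g_1,g_2)\colon W\to Y$ be a proper morphism whose image is contained in $E\times E$ as a set. Suppose that $u$ is the pushforward of $w\in H^0(g_2)$. Then $Q_u$ is the composite
\[
V\longrightarrow H^{n+1}(E)\xrightarrow{\ g_1^*\ }H^{n+1}(W)\longrightarrow V,
\]
where the last map is obtained by applying $\phi$ to $w\colon Rg_{2*}\QQ_W\to\QQ_\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(g_1,g_2)\colon W\to Y$ be any proper morphism, and let $u$ be the pushforward of $w\in H^0(g_2)$. Then $u$ factors as
\[
R\pr_{2*}\QQ_Y\longrightarrow Rg_{2*}\QQ_W\xrightarrow{\ w\ }\QQ_\cX.
\]
So $Q_u$ is the pullback $g_1^*\colon V\to H^{n+1}(W_0,\phi\QQ_W)$ followed by the map induced by $w$. Taking $W$ to be the diagonal gives (1).

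In the situation of (3) we have $\phi\QQ_W=\QQ_W$ and $\phi\QQ_E=\QQ_E$. As a continuous map, $g_1$ factors through $E$. This gives (3).

For (2), note that $Q_u$ is the map on cohomology induced by the composite
\[
\pr_1^*\Phi\longrightarrow\phi\QQ_Y\xrightarrow{\ \phi(u)\ }\phi\,\pr_2^!\QQ_\cX\longrightarrow\pr_2^!\Phi
\]
on $X\times X$, where the outer arrows are the base change maps. The formation of this composite commutes with restriction to open subsets of $Y$. By \cite[Proposition 3.4.4]{KS}, the complex $R\mathcal{H}om(\pr_1^*\Phi,\pr_2^!\Phi)$ is the external product of the Verdier dual of $\Phi$ with $\Phi$. It is therefore a skyscraper sheaf in degree zero, with stalk $\Hom(V_x,V_{x'})$ at $(x,x')$. The component of $Q_u$ in this stalk is determined by the restriction of $u$ to any neighbourhood of $(x,x')$.
\end{proof}

\end{document}
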